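# Diameters of commuting involution graphs of linear, projective and symplectic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the diameter of the commuting graph of every noncentral class of involutions in GL_n(D), for every division ring D and every n ≥ 3. In characteristic not 2, the class with (−1)-eigenspace of dimension k ≤ n/2 has diameter 2 exactly when n ≥ 3k+2, or n = 3k+1 and k ≡ 1, 3 (mod 6). Otherwise it has diameter 3. This lowers the threshold n ≥ 4k of Baek and Han and disproves their assertion that it is sharp. We also determine the diameter for every class of involutions in PSL_n(q) and PGL_n(q), and for every noncentral class of involutions in Sp_{2n}(F) with char F ≠ 2, for all n ≥ 3.

## 1. Introduction

For a conjugacy class X of involutions in a group, let Γ(X) be the graph on X in which distinct commuting elements are adjacent. For a division ring D put

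$$X_k=\{x\in \mathrm{GL}_n(D): x^2=1,\ \operatorname{rank}(x-1)=k\}.$$

In the theorems below, **n ≥ 3 and 1 ≤ k ≤ n/2**. This covers all noncentral classes, since x ↦ −x identifies X_k with X_{n−k} in characteristic not 2. Define

$$\delta(n,k)=\begin{cases}2& n\ge 3k+2,\\ 2& n=3k+1,\ k\equiv1,3 \pmod 6,\\ 3&\text{otherwise,}\end{cases}\qquad \delta_2(n,k)=\begin{cases}2& n\ge4k,\\ 4& n=2k,\ k\text{ odd},\\ 3&\text{otherwise.}\end{cases}$$

### Previous results

Bates, Bundy, Perkins and Rowley [BBPR] treated PSL_2(q) and the three-dimensional special linear groups, and gave upper bounds in characteristic 2. Everett and Rowley [ER] treated PSp_4(q). See [BR] for recent references.

The strongest result I know in arbitrary dimension is that of Baek and Han [BH, Theorem 1.1], for fields. In characteristic 2 it gives the diameter δ₂(n,k). In other characteristics it states that the diameter is 2 for n ≥ 4k and 3 for n < 4k. They deduce the same values for PSL_n(q) when gcd(n, q−1) is odd.

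### Results of this paper

**Theorem A.** *Let D be a division ring.*

1. *If char D ≠ 2, then diam Γ(X_k) = δ(n,k). Moreover, let x, y ∈ X_k not commute, and decompose Dⁿ into indecomposable ⟨x,y⟩-modules of dimensions d₁, …, d_r. The distance from x to y is 2 if some subfamily of the d_i sums to k, and is 3 otherwise.*
2. *If char D = 2, then diam Γ(X_k) = δ₂(n,k).*

**Theorem B.** *Let F be a field of characteristic not 2. Each of the following classes has a commuting graph of diameter δ(n,k):*

- *the image of X_k in PGL_n(F);*
- *the class Y_k of involutions in Sp_{2n}(F) with (−1)-eigenspace of dimension 2k;*
- *the image of Y_k in PSp_{2n}(F).*

**Theorem C.** *Let PSL_n(q) ≤ G ≤ PGL_n(q), and let X be any class of involutions in G. One of the following holds.*

1. *X is the image of some X_k. Then diam Γ(X) is δ(n,k) for q odd and δ₂(n,k) for q even.*
2. *q is odd, n is even, and X is the image of {x : x² = λ} for a nonsquare λ ∈ 𝔽_q. Then diam Γ(X) = 3, except that it is 2 when (n,q) = (4,3).*

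The sharp threshold and the distance formula in Theorem A are new, as is the extension to division rings. Theorem B adds symplectic groups of every rank n ≥ 3. Theorem C removes the hypothesis on gcd(n, q−1) and includes the classes that do not lift to involutions of GL_n(q). For fields, the upper bound 3 in A(1) and the values in A(2) are already in [BH]. We prove them here over division rings and use no result of [BH].

**A correction.** Theorem A shows that [BH, Theorem 1.1(ii)] is false for every k ≥ 3 in characteristic not 2. The smallest counterexample is (n,k) = (10,3). The error is in the case 3k ≤ n < 4k of [BH, Proposition 2.4]. Write vectors in blocks of sizes n−3k, k, k, k. The two involutions used there both fix the k-space {(0,w,−w,0)} pointwise and preserve its complement {(∗,0,∗,∗)}. They therefore have a common neighbour, contrary to what is claimed.

## 2. Pairs of involutions and distance two

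In Sections 2 and 3, char D ≠ 2. A *pair* (V;x,y) is a finite-dimensional right D-space with operators satisfying x² = y² = 1. We regard V as a module and call its indecomposable summands *blocks*. By Krull–Schmidt, the blocks are unique up to isomorphism.

As in the classical theory of two projections (compare [H]), put σ = (xy+yx)/2 and N = (xy−yx)/2. Then σ commutes with x and y, N anticommutes with both, and

$$N^2=\sigma^2-1,\qquad y=x(\sigma+N),\qquad x=y(\sigma-N). \tag{1}$$

If σ−ε is nilpotent for a sign ε, then

$$\sigma=\varepsilon\sqrt{1+N^2}. \tag{2}$$

The root is given by the terminating binomial series, whose coefficients lie in ℤ[1/2]. To see (2), note that the two sides commute, have equal squares, and have invertible sum.

The next lemma is a form of the classical description of pairs of involutions.

**Lemma 1.** *Let (V;x,y) be indecomposable of dimension d.*

(a) *The eigenspaces of x have dimensions ⌊d/2⌋ and ⌈d/2⌉, in some order.*

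(b) *V is generated by an eigenvector of x.*

(c) *If N² = 0, then d ≤ 2.*

*By symmetry, (a) and (b) also hold for y.*

*Proof.* By Fitting's lemma, either σ²−1 is invertible or σ−ε is nilpotent for a sign ε.

In the first case, N interchanges the eigenspaces V₊ and V₋ of x bijectively. A σ-invariant decomposition V₊ = A ⊕ B gives a module decomposition V = (A ⊕ NA) ⊕ (B ⊕ NB). So V₊ is indecomposable over D[T], where the central variable T acts as σ. Finitely generated modules over a principal ideal domain, commutative or not, are direct sums of cyclic modules [J, Chapter 3]. Hence V₊ is cyclic, and a generator of V₊ generates V.

In the second case N is nilpotent, say of index h. By (1) and (2), the submodules are the subspaces invariant under x and N. Choose an x-eigenvector w with N^{h−1}w ≠ 0, and a functional f with fx = ±f and f(N^{h−1}w) ≠ 0. Then

$$V=\langle w,Nw,\dots,N^{h-1}w\rangle\oplus\bigcap_{i<h}\ker(fN^i)$$

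is a module decomposition. Thus h = d, and the vectors Nⁱw form a basis on which x has alternating signs. All the assertions follow. ∎

Conversely, let N be a single nilpotent Jordan block with basis w, Nw, …, N^{d−1}w. Put xNⁱw = ±(−1)ⁱNⁱw and y = x(√(1+N²) + N). This defines an indecomposable pair J_d^±, on which σ is unipotent. The operator y is triangular with the same diagonal as x, so x and y have the same eigenspace dimensions.

Consequently, for k ≤ n/2, the lists of block dimensions of pairs x, y ∈ X_k are exactly the partitions (d_i) of n with

$$\sum_i\lfloor d_i/2\rfloor\le k. \tag{3}$$

Necessity is Lemma 1(a). For sufficiency, note that k ≤ n/2 ≤ Σ⌈d_i/2⌉, and choose the signs in ⊕J_{d_i}^± suitably.

An element of X_k commuting with both x and y is the same thing as a module decomposition of V with summands of dimensions k and n−k. By Krull–Schmidt,

$$d(x,y)\le2\iff k\text{ is a subsum of the block dimensions.} \tag{4}$$

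**Lemma 2.** *Every partition of n satisfying (3) has k as a subsum if and only if δ(n,k) = 2.*

*Proof.* The following partitions satisfy (3), have no subsum k, and cover all cases with δ(n,k) = 3. Exponents denote multiplicities.

| Case | Partition |
|---|---|
| n = 2k | (2k) |
| 2k < n ≤ 3k | (2k+1, 1^{n−2k−1}) |
| n = 3k+1, k even | (k+1, k+1, 1^{k−1}) |
| n = 3k+1, k ≡ 2 (mod 3) | (3^k, 1) |

Conversely, let n ≥ 3k+1 and take a partition satisfying (3) with no subsum k. Let t be the number of parts equal to 1, and call a part *large* if it is at least t+2.

The parts that are not large realize every integer from 0 to their total as a subsum. Their total is therefore at most k−1. So t ≤ k−1, and the large parts total at least 2k+2. By (3), at least two large parts, say a and b, are odd.

For d ≥ 2 put c(d) = 3⌊d/2⌋ − d. Then c(d) ≥ 0, with equality only for d = 3. For odd d we have c(d) = (d−3)/2, so c(a) + c(b) ≥ t−1. Hence

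$$3k+1\le n=t+3\sum_i\lfloor d_i/2\rfloor-\sum_{d_i\ge2}c(d_i)\le t+3k-(t-1)=3k+1.$$

Equality holds throughout. Thus n = 3k+1, a = b = t+2, t is odd, and all other parts are 1 or 3.

If t = 1, the partition is (3^k, 1), which forces k ≡ 2 (mod 3). If t ≥ 3, then a and b are the only large parts, so 2t+4 ≥ 2k+2. Then t = k−1, and k is even. In both cases δ(n,k) = 3. ∎

## 3. Three steps always suffice

We prove a stronger statement that permits induction. The staggered basis in the proof is modelled on the CMV basis from the theory of orthogonal polynomials [CMV].

**Proposition 3.** *Let (V;x,y) be any pair of dimension n ≥ 3. For all 0 ≤ i, j ≤ n there are u ∈ X_i and v ∈ X_j with xu = ux, uv = vu and vy = yv.*

*Proof.* Call such an (i,j) *attainable*. In any dimension, (i,j) is attainable if i or j belongs to {0,n}. So in dimensions at most 2 the only possible failure is (1,1) in dimension 2. We use induction on n.

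Suppose V = V′ ⊕ V″ is a nontrivial module decomposition. Split i = i′+i″ and j = j′+j″ within the allowed ranges. We can arrange that i′ ∈ {0,2} if dim V′ = 2, and that j″ ∈ {0,2} if dim V″ = 2. The direct sum of solutions on V′ and V″ is a solution on V.

Now let V be indecomposable. Replacing v by −v, we may assume 1 ≤ j ≤ n/2. Put (a,b) = (y,x) if j is odd, and (a,b) = (x,y) if j is even. By Lemma 1, V is generated by an eigenvector e₁ of a. Changing the sign of a, we may assume ae₁ = e₁.

Let g₁ = 1, g₂ = b, g₃ = ab, g₄ = bab, …, and put e_r = g_r e₁. The operators act on the indices of the e_r by

$$a=(2\ 3)(4\ 5)\cdots,\qquad b=(1\ 2)(3\ 4)\cdots.$$

So V_r = ⟨e₁,…,e_r⟩ is a-invariant for odd r and b-invariant for even r. If e_{r+1} ∈ V_r, then V_r is invariant under both and equals V. Hence e₁, …, e_n is a basis.

Let h be the largest odd integer at most n. Define a functional ℓ by ℓ(e₁) = 1, ℓ(e_r) = 0 for 2 ≤ r ≤ h, and ℓ = 0 on an a-invariant complement of V_h. Then ℓa = ℓ. Right multiplication by a and b permutes the functionals ℓ_r = ℓg_r⁻¹ by the same permutations as above.

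The word g_r⁻¹ has length r−1. It sends the index s to an index at most r+s−1, and this index is 1 exactly when s = r. Therefore

$$\ell_r(e_s)=\begin{cases}1&r=s,\\0&r\ne s,\end{cases}\qquad 1\le r,s\le\lceil n/2\rceil .$$

For 0 ≤ r ≤ ⌈n/2⌉ we thus have V = V_r ⊕ U_r, where U_r = ⋂_{s≤r} ker ℓ_s. Let z_r be −1 on V_r and +1 on U_r. The z_r commute with one another. Moreover z_r commutes with y when r ≡ j (mod 2), and with x otherwise.

Take v = z_j. It suffices to find a direct summand of dimension i in the pair (V;x,v). This pair decomposes as V_{j−1} ⊕ U_{j−1}. On the first summand v = −1. On the second, the (−1)-eigenspace of v has dimension 1. By Lemma 1(a), all blocks have dimension 1, except for at most one block of dimension 2 or 3. So i is a subsum unless the dimensions are (3), or they are (3,1) and i = 2.

If n = 3, then j = 1 and z₂ commutes with x and v. This excludes (3).

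If n = 4, the case (i,j) = (2,1) follows from the case (1,2) with x and y interchanged. Only n = 4 and i = j = 2 remains. Here a = x, and by Lemma 1(a) the fixed space of x is A = ⟨e₁, e₂+e₃⟩. Take instead

$$v=-1\text{ on }\langle e_1,e_2\rangle,\qquad v=+1\text{ on }\langle e_2+e_3,\ e_1+e_4\rangle .$$

This v commutes with y and preserves A. So xv−vx kills A and maps V into A, and hence has square zero. By Lemma 1(c), the blocks of (V;x,v) have dimension at most 2. Thus 2 is a subsum. ∎

**Proof of Theorem A(1).** Proposition 3 with i = j = k bounds all distances by 3. Together with (4), this gives the distance formula. The partition (2k, 1^{n−2k}) gives a noncommuting pair, so the diameter is at least 2. Lemma 2 now gives its value. ∎

## 4. Proof of Theorem B

The next lemma is closely related to Nielsen's description of products of two symplectic involutions; see [S, Theorem 3.1].

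**Lemma 4.** *Let V be a symplectic space over a field of characteristic not 2. Any x, y ∈ Sp(V) with x² = y² = 1 preserve two complementary Lagrangian subspaces. Thus V ≅ W ⊕ W\* as a module.*

*Proof.* The operators x, y and σ are self-adjoint, and N is skew-adjoint. Since the form is alternating, ⟨Se,e⟩ = 0 for every self-adjoint S and every vector e.

By Lemma 1, each block has the form F[σ]e + NF[σ]e with e an eigenvector of x. Each of the two terms is totally isotropic, by the preceding remark and (1). They lie in different eigenspaces of x, so they are orthogonal. Thus every block is totally isotropic.

Write V = ⊕M_i as a sum of blocks. The form gives a module isomorphism V → ⊕M_i\*. So the identity of M₁ is a sum of composites M₁ → M_i\* → M₁, in which the first map is given by the form. As End(M₁) is local, one of these composites is invertible. Since M_i\* is indecomposable, M₁ and M_i are then perfectly paired. Necessarily i ≠ 1. Split off the nondegenerate submodule M₁ ⊕ M_i and apply induction to its orthogonal complement. ∎

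**The class Y_k.** By Lemma 4, any x, y ∈ Y_k lie in a subgroup GL(W) ≅ GL_n(F), where they belong to X_k. Their distance in Y_k is at most their distance in X_k.

Suppose z ∈ Y_k commutes with both. Apply Lemma 4 to the two eigenspaces of z, writing them as W_± ⊕ W_±\* with dim W₋ = k. Duality preserves block dimensions. So by Krull–Schmidt, W and W₋ ⊕ W₊ have the same block dimensions. By (4), the distance in X_k is at most 2.

The two distances are therefore equal. Every pair in X_k arises in this way, so diam Γ(Y_k) = δ(n,k).

**The projective classes.** If x² is scalar and zxz⁻¹ = cx, then c² = 1. So the images of x and z commute exactly when x and z commute or anticommute.

For k < n/2, the element −x is not conjugate to x. Passing to the projective group then does not change the graph.

For n = 2k, the upper bound 3 passes to the quotient. For the lower bound take W = J_{n−1}^+ ⊕ J_1^−. Put V = W in the linear case and V = W ⊕ W\* in the symplectic case. Suppose z in the class satisfies zxz⁻¹ = ±x and zyz⁻¹ = ±y. There are three possibilities.

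- The signs differ. Then the unipotent operator σ is conjugate to −σ, which is impossible.
- Both signs are +. Then k is a subsum of (n−1, 1), which is false since k ≥ 2.
- Both signs are −. Then (V;x,y) ≅ (V;−x,−y). This contradicts Krull–Schmidt, since V has a block of dimension 1 and x = −1 on every such block.

Hence the diameter is 3 = δ(2k,k). ∎

## 5. The class that does not lift to involutions

In this section F = 𝔽_q with q odd, λ ∈ F is a nonsquare, and E = F(√λ), with conjugation c ↦ c̄. For an F-space V of dimension 2m let Ω = {x ∈ GL(V) : x² = λ}. Two distinct elements of the image of Ω in PGL(V) are adjacent exactly when their lifts commute or anticommute.

**Proposition 5.** *For m ≥ 2, this graph has diameter 3, except that it has diameter 2 when (m,q) = (2,3).*

For x, y ∈ Ω we call (V;x,y) a *λ-pair of rank m*. We now put

$$\sigma=\frac{xy+yx}{2\lambda},\qquad N=\frac{xy-yx}{2\lambda}.$$

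The commutation rules of Section 2 and the identities (1) and (2) remain valid.

In a simple λ-pair, K = F[σ] is a field. If σ = ±1, then ker N is a nonzero submodule, so y = ±x and the rank is 1. We call these simple pairs *trivial*.

Otherwise x and N generate a quaternion algebra over K. It is M₂(K) because K is finite, so V ≅ K². Conversely, for any s ≠ ±1 algebraic over F, this construction gives a simple λ-pair S(s) with σ = s and K = F(s). In all cases **a simple λ-pair has rank [F[σ] : F]**.

### 5.1. Common neighbours

**Lemma 6.**

(I) *If every composition factor is trivial or has even rank, then some z ∈ Ω commutes with x and y.*

(II) *If every composition factor has rank 1 and q = 3, then some z ∈ Ω anticommutes with x and y.*

*Proof.* By primary decomposition, we may assume that F[σ] is local.

Suppose first that σ²−1 is nilpotent. Make V an E-space through x. Then N is semilinear and nilpotent, and the usual proof of the Jordan form gives an E-basis consisting of chains w_i = Nⁱw.

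The E-linear map w_i ↦ (−1)ⁱxw_i lies in Ω and commutes with x and N. Next choose μ ∈ E of norm λ. The semilinear map sending w_i to μw_i for even i, and to μ̄w_i for odd i, lies in Ω. It anticommutes with x and commutes with N. By (1) and (2), these two maps give (I) and (II) respectively.

Now suppose that σ²−1 is invertible. In (I), the residue field of F[σ] has even degree over F. So λ has a square root z ∈ F[σ] by Hensel's lemma. In (II), σ is nilpotent and λ = −1, and we take z = N/√(1−σ²). ∎

### 5.2. One preliminary move

A *move* replaces x by an element u ∈ Ω commuting with x, and keeps y. We allow u = x. A λ-pair is:

- *I-good* if some move makes all composition factors trivial or of even rank;
- *II-good* if some move makes all composition factors have rank 1.

By Lemma 6, the distance is at most 3 for an I-good pair. When q = 3, the same holds for a II-good pair.

Both kinds of goodness are **closed under extensions**. Indeed, a submodule W has an x-invariant complement, so moves on W and V/W combine to give a move on V that preserves W.

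**Lemma 7.** *Suppose the minimal polynomial of σ has degree at least 3. There is a λ-pair V′ of rank m−2 such that V is I-good if V′ is I-good, and V is II-good if V′ is II-good.*

*Proof.* This time make V an E-space through y. Then σ is linear and N is semilinear. Choose w such that w, σw, σ²w are independent over F.

We claim that Nw ∉ Ew + Eσw. If Nw = (α+βσ)w, then

$$(\sigma^2-1)w=N^2w=(\bar\alpha+\bar\beta\sigma)(\alpha+\beta\sigma)w.$$

Both polynomials in σ have coefficients in F and degree at most 2. Hence T²−1 = (ᾱ+β̄T)(α+βT). Substituting T = ±1 gives α = β = 0, a contradiction.

Choose an E-linear functional f with f(w) = f(σw) = 0 and f(Nw) ≠ 0. Put L = Ew and H = ker f, so that L ⊂ H. Since x = y(σ−N), the map

$$\varphi:L\to V/H,\qquad l\mapsto xl+H$$

is bijective and satisfies φy = −yφ. Hence V = H ⊕ xL, and applying x gives V = xH ⊕ L. The subspace V′ = H ∩ xH is x-invariant, and

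$$H=L\oplus V',\qquad V=L\oplus V'\oplus xL .$$

Let x′ be the restriction of x to V′. Let y′ be the operator induced by y on H/L ≅ V′. This makes V′ a λ-pair of rank m−2.

Given a move u′ on V′, define u to be u′ on V′, and put ul = yl and u(xl) = xyl for l ∈ L. Then u is a move on V preserving L and H. On L we have u = y. On V/H we have u = −y, because φy = −yφ. On H/L we obtain the pair (u′,y′). So the composition factors of (V;u,y) are those of (V′;u′,y′) together with two trivial ones. ∎

**Lemma 8.** *Every λ-pair of rank 2 is both I-good and II-good.*

*Proof.* A *y-line* is a one-dimensional F[y]-subspace, and x-lines are defined likewise. There are q²+1 of each. If a y-line L is not x-invariant, then V = L ⊕ xL. In that case the moves preserving L correspond bijectively to the q²−q operators on L with square λ.

In particular some move preserves a y-line, so V is II-good.

Let j be the number of x-invariant y-lines. A move u ≠ ±x is specified by an ordered pair of distinct x-lines, on which u equals x and −x respectively. There are q²(q²+1) such moves, and 2q² of them preserve a given x-line. So the number of moves u ≠ ±x that preserve no y-line is at least

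$$q^2(q^2+1)-(q^2+1-j)(q^2-q)-2jq^2=q\bigl(q^2+1-j(q+1)\bigr).$$

This is positive for j ≤ 2. Such a move gives a simple pair of rank 2, so V is I-good.

If j ≥ 3, then V ≅ S ⊗ F² for a λ-pair S of rank 1. If S is trivial we are done, so let S = S(s) with s ∈ F and s ≠ ±1. Put c = (1−λ)/(1−s²) ≠ 0. Choose anticommuting α, β ∈ M₂(F) with α² = c and β² = λ(1−c). If c = 1, take α = 1 and β = 0. Otherwise they exist because quaternion algebras over F split.

Then u = x⊗α + 1⊗β is a move. The new value of σ is s⊗α + λ⁻¹y⊗β, and its square is s²c + 1 − c = λ. It has no eigenvalue in F, so the new pair is simple. ∎

**Lemma 9.** *Every λ-pair is II-good. A λ-pair is I-good if its rank is even or if σ²−1 is singular.*

*Proof.* Use induction on the rank. For the first assertion, closure under extensions lets us assume that V is simple. Rank 1 is immediate, rank 2 is Lemma 8, and higher ranks reduce by Lemma 7.

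Now let the rank be even and positive. If the minimal polynomial of σ has degree at least 3, use Lemma 7. Otherwise the composition factors all have rank 1 or all have rank 2. Then V has a submodule of rank 2, and Lemma 8 and closure under extensions apply.

Finally, if the rank is odd and σ²−1 is singular, then V has a trivial simple submodule whose quotient has even rank. ∎

### 5.3. The remaining pairs

The upper bound 3 is now proved unless q ≥ 5 and σ²−1 is invertible.

**Lemma 10.** *If q ≥ 5 and σ²−1 is invertible, there are u, v ∈ Ω such that consecutive terms of x, u, v, y anticommute.*

*Proof.* We first find r, α, β ∈ R = F[σ], with β invertible, such that

$$r^2-\lambda\alpha^2=1-\sigma^2,\qquad r^2-\lambda\beta^2=1. \tag{5}$$

We may treat each local factor of R separately. Let K be its residue field and s ≠ ±1 the image of σ in K.

If s = 0, choose r, β ∈ F with r²−λβ² = 1 and β ≠ 0. This is possible because E has q+1 > 2 elements of norm 1. By Hensel's lemma, β² + σ²/λ has a square root α, and (5) holds.

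If s ≠ 0, consider the curve in ℙ³ over K given by

$$r^2-\lambda\alpha^2=(1-s^2)t^2,\qquad r^2-\lambda\beta^2=t^2.$$

The four coefficient columns (1,1), (−λ,0), (0,−λ), (s²−1,−1) are pairwise independent. So every geometric point has at least three nonzero coordinates, and the Jacobian has rank 2 there. The curve is thus a smooth intersection of two quadrics and has genus one. By the Hasse–Weil bound it has at least (√|K| − 1)² > 0 rational points.

A point with t = 0 satisfies r² = λα² = λβ². A point with β = 0 satisfies r² = t² and λα² = s²t². If λ is a nonsquare in K, there are no such rational points. Otherwise there are eight, but then |K| ≥ q² ≥ 25 and the curve has at least 16 rational points.

In either case there is a rational point with t = 1 and β ≠ 0. By smoothness and Hensel's lemma it lifts to a solution of (5).

Now put y₁ = y − σx = xN. It anticommutes with x, and y₁² = λ(1−σ²). Define

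$$u=(1-\sigma^2)^{-1}(r+\alpha x)y_1,\qquad v=\frac{uy-yu}{2\lambda\beta}.$$

Then ux = −xu and uy + yu = 2λr, and (5) gives u² = λ. The operator v anticommutes with u and y. By (1) for the pair (u,y), we have v² = (r²−1)/β² = λ. ∎

### 5.4. Completion of the proof of Proposition 5

Lemmas 6, 9 and 10 show that the diameter is at most 3.

For the lower bound we use two observations. First, on S(s) with K = F(s), an operator commuting with x and y lies in K, and an operator anticommuting with both lies in KN. So a commuting element of Ω requires λ to be a square in K. An anticommuting element of Ω requires λ(s²−1) to be a square in K.

Second, suppose σ is not conjugate to −σ. Then any z with zxz⁻¹ = ±x and zyz⁻¹ = ±y has equal signs. It therefore commutes with σ and preserves the primary components of σ.

*The case q ≥ 5.* Choose g ∈ F∖{0,±1} and put s = (g+g⁻¹)/2. Then s²−1 is a nonzero square in F. Let V be the sum of S(s) and a pair of rank m−1 with y = x. Then σ has eigenvalue 1 but not −1, so any z as above has equal signs and preserves S(s). The first observation excludes both signs.

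*The case q = 3, m ≥ 3.* Here λ = −1. Write 𝔽₉ = F(i) with i² = −1. Let V be the sum of S(0), S(1+i), and a pair of rank m−3 with y = x. Then σ has eigenvalue 1+i but not −1−i. The summand S(0) excludes a commuting z. The summand S(1+i) excludes an anticommuting z, because λ((1+i)²−1) = 1+i has order 8 and so is a nonsquare in 𝔽₉.

*The case q = 3, m = 2.* Every pair is either simple or has only composition factors of rank 1. Lemma 6 gives distance at most 2. On S(1+i), the operators x and y neither commute nor anticommute, so the diameter is exactly 2. ∎

## 6. Characteristic two

We prove Theorem A(2). The elements of X_k are the operators 1+a with a² = 0 and rank a = k. We use the operators a as vertices. The strategy for the upper bound, in particular Step 1, follows [BH].

### Upper bounds

Let a and b be vertices. If n ≥ 4k, choose a k-space U ⊂ ker a ∩ ker b and a surjection V → U killing U + aV + bV. This is a vertex commuting with a and b, so d(a,b) ≤ 2.

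In general put W = aV.

**Step 1.** *If a vertex p preserves W, then d(a,p) ≤ 2.*

Let k₁ and k₂ be the ranks of p on V/W and on W. The inclusion pV ∩ W ⊂ ker p ∩ W gives k₁ ≥ k₂. The inclusion pV + W ⊂ ker p + W gives n−k−k₁ ≥ k−k₂.

So p has at least as many Jordan blocks of size 2 on V/W as on W, and at least as many Jordan blocks in total. There is therefore a p-equivariant surjection V/W → W. The composite c : V → W is a vertex commuting with p, and ac = ca = 0.

**Step 2.** *Some vertex p commutes with b and preserves W, unless k is odd and V = W ⊕ bW.*

Put W₀ = W ∩ b⁻¹W, which is b-invariant. Write W = W₀ ⊕ C, with r = dim C. Then b is injective on C, and bC ∩ W = 0. Choose a projection π onto bC killing W, and set M = ker π ∩ ker πb. Then

$$V=(C\oplus bC)\oplus M,\qquad bM\subset M,\qquad W_0\subset M,\qquad \dim W_0=\dim bM=k-r.$$

Choose a subspace C′ ⊂ C of largest even dimension, and a square-zero operator P on C′ of rank (dim C′)/2. Extend P to C′ ⊕ bC′ so that it commutes with b, and let p be this extension there. If r is even, finish by taking p = b on M.

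If r is odd, write C = C′ ⊕ ⟨e⟩. Outside the stated exception, M ≠ 0. Put K = M ∩ ker b. Define p on ⟨e,be⟩ ⊕ M by the first applicable rule below.

1. If there is v₀ ∈ (W₀ ∩ K)∖bM, put pe = v₀, p(be) = 0, and p = b on M.
2. If K ⊄ W₀ + bM, choose a functional g on M that kills W₀ + bM but not K. Put pe = p(be) = 0, and pv = bv + (be)g(v) for v ∈ M.
3. Otherwise K = bM, so bM ≠ 0. Choose f ∈ M with bf ≠ 0, taking f ∈ W₀ if possible. Write M = ⟨f,bf⟩ ⊕ M′ with M′ invariant under b, and put p = b on M′. If f ∈ W₀, let p send (e, be, f, bf) to (f, bf, 0, 0). If not, then W₀ = bM by dimension, and we let p send (e, be, f, bf) to (bf, 0, be, 0).

In each case p has square zero and rank k, commutes with b, and preserves W.

Steps 1 and 2 give d(a,b) ≤ 3 outside the exceptional case. In that case n = 2k, k ≥ 3, and V = B ⊕ aB with B = ker b. Write B = B₁ ⊕ B₂ with dim B₁ = 2. Define a′ to be a on B₂ ⊕ aB₂. On B₁ ⊕ aB₁, let a′ be the a-equivariant extension of a square-zero operator of rank 1 on B₁.

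Then a′ is a neighbour of a whose image meets ker b nontrivially. The pair (a′,b) is therefore not exceptional, and d(a,b) ≤ 4.

### Lower bounds

There is T ∈ GL_k(D) that commutes with no nonzero nilpotent matrix. To construct it, choose an irreducible polynomial f ≠ t in 𝔽₂[t] of degree k. Take a simple quotient of the module D[t]/(f), of dimension e ≤ k say, and repeat with k−e in place of k. The resulting simple modules are killed by coprime polynomials, so they are pairwise nonisomorphic. Their sum has dimension k, and its endomorphism ring is a product of division rings. Let T be the action of t.

Consider the noncommuting vertices

$$a=\begin{pmatrix}0&0\\ I&0\end{pmatrix}\oplus0_{n-2k},\qquad b=\begin{pmatrix}0&T\\0&0\end{pmatrix}\oplus0_{n-2k}.$$

A square-zero operator commuting with both preserves the image and the kernel of ab + ba = diag(T,T,0). On the image it has the form diag(P,P) with PT = TP, so P = 0. Its rank is thus at most (n−2k)/2. Hence the diameter is always at least 2, and is at least 3 when n < 4k.

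Finally let n = 2k, and use the same matrices with T = I. A walk a, c, c′, b, with repetitions allowed, has

$$c=\begin{pmatrix}P&0\\R&P\end{pmatrix},\qquad c'=\begin{pmatrix}P'&Q\\0&P'\end{pmatrix}.$$

The relations c² = c′² = 0 and cc′ = c′c give

$$P^2=P'^2=0,\quad RP=PR,\quad QP'=P'Q,\quad RP'=P'R,\quad QR=PP'+P'P.$$

Write H(P) = ker P / im P. The rank of c is 2 rank P plus the rank of the map induced by R on H(P). Since rank c = k, the operator R is invertible on H(P). Likewise Q is invertible on H(P′). The last relation shows that QR is zero on H(P′), so R is zero on H(P′).

Take the Fitting decomposition Dᵏ = A ⊕ B, with R nilpotent on A and invertible on B. Both summands are invariant under P and P′. It follows that H(P|_A) = 0 and H(P′|_B) = 0. So A and B have even dimension, and k is even. For odd k we conclude that d(a,b) ≥ 4. This proves Theorem A(2). ∎

## 7. Proof of Theorem C

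If q is even, every involution of PGL_n(q) lifts to a unique involution of GL_n(q). Commuting involutions have commuting lifts, because c² = 1 implies c = 1.

If q is odd, every involution lifts either to an element of some X_k with k ≤ n/2, or to an element with square λ. The elements with square λ form a single class of GL_n(q), and exist only for even n.

In all these cases the determinant maps the centralizer of the lift onto 𝔽_q^×. For X_k with q odd this is clear. For q even the image contains all squares, hence everything. For x² = λ it follows from the surjectivity of the norm E^× → 𝔽_q^×.

Hence PSL_n(q) is transitive on each class of involutions of PGL_n(q), and the classes of G are as stated. Their diameters are given by Theorem A(2), Theorem B and Proposition 5. ∎
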